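# Rashba and Weyl spin-orbit coupling from a clock laser alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical clock transition can produce spin-orbit coupling (SOC) without Raman heating, but its existing use for two- and three-dimensional SOC requires an optical lattice from a second laser. I show that this lattice can be removed. Four plane waves of the clock laser are necessary and sufficient for Weyl points. Three standing waves produce Rashba, Weyl or double-Weyl SOC between the two clock states at the bottom of the spectrum. At weak coupling and without Stark shifts, I find every touching of their lowest two bands. For one choice of phase there is a single, unpaired double-Weyl point, and the net Weyl charge keeps this value at every laser intensity. The results are derived for the continuum Hamiltonian, with no tight-binding approximation.

*Introduction.*—Synthetic SOC gives ultracold atoms access to Chern bands and Weyl points. Optical Raman lattices have realized two-dimensional (2D) SOC [1] and an ideal Weyl semimetal band [2]. There are proposals for double-Weyl points in lattices [3], for Weyl SOC in free space with four internal states [4], and for unpaired Weyl points with four states and periodic driving [5]. Raman beams, however, scatter photons and heat the gas. The clock transition of Sr or Yb avoids this problem, and 1D SOC has been demonstrated on it [6].

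Zhou *et al.* [7] extended the clock approach to 2D Rashba and 3D Weyl SOC. Their scheme uses four clock beams and six magic-wavelength lattice beams. The lattice must match the clock pattern in period and position, and the bands are obtained from a tight-binding model. To my knowledge, the later static two-level Weyl schemes also rely on a far-detuned lattice (see the review [8]).

Here I show that the clock laser alone is enough. The main results are:

*i*) Four beams, with one locked phase, produce Weyl points. Both numbers are minimal. Five beams can place a Weyl point between the lowest two bands.

*ii*) Three standing waves couple the clock states with no net momentum transfer. This gives continuum Rashba and Weyl SOC, or a double-Weyl point, at zero momentum.

*iii*) The weak-coupling phase diagram of these standing waves can be determined completely. It contains a phase with only one band touching in the lowest gap, of charge $-2$. The net charge remains $-2$ at every intensity.

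*Experimental scheme and theoretical modeling.*—A magnetic field isolates two clock states $|g\rangle$ and $|e\rangle$, which are driven by $N$ plane waves of one frequency. In the rotating frame,

$$
H=\frac{\mathbf p^2}{2m}+m_z\sigma_z+(M\sigma_++\mathrm{H.c.})+|M|^2\big(\nu_e|e\rangle\langle e|+\nu_g|g\rangle\langle g|\big),\tag{1}
$$

where $M=\sum_{j=1}^N\Omega_je^{i\mathbf k_j\cdot\mathbf r}$, $|\mathbf k_j|=k_c$, $\sigma_+=|e\rangle\langle g|$ and $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$. The detuning sets $m_z$.

The last term is the off-resonant Stark shift of the clock light itself [9]. I take it proportional to $|M|^2$, which neglects polarization differences between the beams. For $\nu_g=\nu_e=0$, Eq. (1) is the Hamiltonian of Ref. [7] with the lattice switched off.

In all constructions below, the beams are tilted by a common angle $\eta$ out of the $x$-$y$ plane. I measure momenta in units of $\hbar q=\hbar k_c\cos\eta$ and energies in units of $\hbar^2q^2/2m$. A $z$-dependent spin rotation removes the common factor $e^{iz\tan\eta}$ from $M$ and gives

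$$
H_{\rm 3D}=k_z^2+\tfrac14\tan^2\eta+H(\mathbf k,\delta),\qquad \delta=m_z+k_z\tan\eta .\tag{2}
$$

Here $H(\mathbf k,\delta)$ is the 2D Bloch Hamiltonian of Eq. (1) with $m_z$ replaced by $\delta$. Thus $\eta=0$ gives 2D SOC, while for $\eta\ne0$ the Doppler shift turns $\delta$ into a third momentum, as in Refs. [10]. The charge of a node is the jump of the lower band's Chern number $C(\delta)$ as $\delta$ increases through it.

A linear node at $\delta_*$ that lies at an inversion- or rotation-symmetric $\mathbf k$ has no in-plane tilt. Its two slopes along $k_z$ are $2k_z+\langle\sigma_z\rangle_{1,2}\tan\eta$, where $1,2$ label the crossing states. It is therefore of type I when $2(m_z-\delta_*)/\tan^2\eta$ lies strictly between $\langle\sigma_z\rangle_1$ and $\langle\sigma_z\rangle_2$, and of type II [11] outside that interval. The detuning selects either type.

*Minimal number of beams.*—Suppose that the differences $\mathbf k_j-\mathbf k_1$ are linearly independent. This holds for $N\le3$, because three points of a sphere are never collinear. It also holds for $N=4$ unless the four tips lie in a plane. A translation and a constant phase of $|e\rangle$ then make every $\Omega_j$ real, by the phase counting familiar from optical lattices [12].

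The Bloch Hamiltonian is now a real symmetric matrix in the plane-wave basis at every quasimomentum. The projector $P$ onto any isolated group of bands is real and symmetric, so its Berry curvature $i\,\mathrm{Tr}\,P[\partial_aP,\partial_bP]$ vanishes. There are no Weyl points and no Chern bands.

Hence Eq. (1) needs at least four beams, and at least one combination of phases that cannot be gauged away. Raman schemes can escape this argument because their polarizations supply additional phases [10,13].

The bound is attained by two crossed standing waves,

$$
M=2\Omega\left[e^{-i\theta/2}\cos(ux+vy)+e^{i\theta/2}\cos(ux-vy)\right],\qquad u^2+v^2=1,\tag{3}
$$

whose only invariant phase is $\theta$. Up to a translation, Ref. [7] uses $u=v$ and $\theta=\pi/2$. Section B of the Supplementary Materials proves the following for all sufficiently small $\Omega>0$.

- Let $\nu_g=\nu_e=0$, $(u,v)=(3/5,4/5)$ and $\theta=\pi/4$. The second and third bands have a Weyl point at $\mathbf k=0$, $\delta=3/50+O(\Omega^2)$.
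- Let either Stark coefficient be nonzero. There is a Weyl point for every $0<\theta<\pi/2$ and generic $u$. It can be taken between the lowest two bands if either coefficient is positive.

Four is therefore the minimum for every value of $\nu_g$ and $\nu_e$. Section C shows that five beams reach the lowest gap even without a Stark shift.

*Rashba and Weyl SOC at the band bottom.*—Now take three standing waves,

$$
M=2\Omega\sum_{j=0}^2\omega^j\cos(\mathbf q_j\cdot\mathbf r+\varphi),\qquad \omega=e^{2\pi i/3},\tag{4}
$$

with unit vectors $q_{jx}+iq_{jy}=\omega^{-j}$. Translations, inversion and a change of sign of $M$ reduce $\varphi$ to $0\le\varphi\le\pi/6$.

An atom can absorb two photons and emit a third with zero total in-plane momentum, as in Doppler-free three-photon spectroscopy [14]. The phases $\omega^j$ cancel this amplitude for an atom at rest, but the Doppler shifts of the intermediate states spoil the cancellation for a moving atom. With $k_\pm=k_x\pm ik_y$, the lowest two bands obey (Sec. C)

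$$
H_{\rm eff}=k^2+(\delta-\delta_0)\sigma_z+\left[(i\alpha k_-+\beta k_+^2)\sigma_++\mathrm{H.c.}\right],\tag{5}
$$

$$
\alpha=6(\nu_g-\nu_e)\Omega^3\sin3\varphi,\quad
\beta=-6(4-\nu_g-\nu_e)\Omega^3\cos3\varphi,\quad
\delta_0=3(\nu_g-\nu_e)\Omega^2 .
$$

This holds near $\mathbf k=0$, $\delta=\delta_0$, up to a constant and to leading order in $\Omega$. At $\varphi=\pi/6$, symmetry sets $\beta=0$ to all orders, and Eq. (2) becomes

$$
k^2+k_z^2+\alpha(k_y\sigma_x-k_x\sigma_y)+(m_z-\delta_0+k_z\tan\eta)\sigma_z .\tag{6}
$$

For $\nu_g\ne\nu_e$, this is the continuum Rashba Hamiltonian when $\eta=0$ and a Weyl Hamiltonian when $\eta\neq0$. It has the form sought in Ref. [4], with two internal states instead of four. For $\nu_g=\nu_e=0$ and $\varphi<\pi/6$, Eq. (5) instead describes a double-Weyl point [15].

Spin splitting from a periodic noncollinear field is known in spin-dependent optical lattices [13] and in antiferromagnets [16]. Here a single resonant field both forms the bands and couples the spin.

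*Topological phases with 3D SOC.*—Set $\nu_g=\nu_e=0$ and fix $0\le\varphi<\pi/6$. Let $\mathbf K=(0,1/\sqrt3)$ be a corner of the Brillouin zone. Sections C–E prove three statements.

**(a) Complete weak-coupling diagram.** There is an $\Omega_0(\varphi)>0$ such that, for $0<\Omega<\Omega_0$, the lowest two bands touch at the following points and nowhere else:

- a double-Weyl point of charge $-2$ at $(\mathbf k,\delta)=(0,0)$;
- if $\varphi>0$, two Weyl points of charge $+1$ at $\pm(\mathbf K,\delta_c)$, where

$$
\delta_c=\frac{\sqrt3\cot2\varphi-1}{4}+O(\Omega^2).\tag{7}
$$

The lowest band has $C=-\mathrm{sgn}\,\delta$ for $0<|\delta|<\delta_c$ and $C=0$ for $|\delta|>\delta_c$. For $\varphi=0$, it has $C=-\mathrm{sgn}\,\delta$ at every $\delta\ne0$.

**(b) Arbitrary intensity.** For $\varphi=0$ and every $\Omega>0$, the lowest band is nondegenerate at large $|\delta|$, with $C=-\mathrm{sgn}\,\delta$. The net charge in the lowest gap is thus exactly $-2$. For every $\Omega>0$ and all sufficiently small $\varphi>0$, the two linear Weyl points at $\pm(\mathbf K,\delta_c)$ exist, with $\delta_c\simeq\sqrt3/(8\varphi)$.

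**(c) Pinned node.** For $0<\Omega<2/5$, the ground level at $(\mathbf k,\delta)=(0,0)$ is exactly twofold. It is a double-Weyl point except possibly at isolated values of $\Omega$.

A nonzero net charge is allowed because $k_z$ is not periodic. As $\varphi\to0$, the two compensating nodes move to infinite $|k_z|$.

The corner nodes arise from a competition between time-reversal and inversion breaking, as in Haldane's model [17]. I locate them from fluxes in momentum space, following Ref. [18]. At $\varphi=0$ the maxima of $|M|$ form a kagome lattice, so the system is a continuum relative of the model of Ref. [19]. The charge pattern $(-2,1,1)$ is also known for phonons [20].

*Experimental parameters and detection.*—For $^{173}$Yb and small $\eta$, the energy unit is $h\times3.4$ kHz. Taking $\Omega=0.2$ requires a single-beam Rabi frequency of about $1.4$ kHz and an intensity below $1\ \mathrm{W/cm^2}$. The leading-order estimate is then $|\beta|\approx0.2$ at $\varphi=0$, a sizable fraction of the kinetic term. The in-plane velocity of the corner nodes tends to $\hbar q/(2\sqrt3\,m)$ at weak coupling.

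Probe shifts of order $15$ Hz per $\mathrm{W/cm^2}$ [21] give the rough values $|\nu_g-\nu_e|\sim0.04$ for $^{173}$Yb and $0.3$ for $^{87}$Sr. The linear coefficient $\alpha$ is therefore small in these isotopes. It can be increased on the magnetically induced line of an even isotope [21], where $\nu_{g,e}\propto B^{-2}$. Sufficiently small Stark shifts preserve the linear nodes and the Chern number at any fixed gapped $\delta$, although they may split the double node.

To measure the coupling, one can prepare $|g\rangle$ and apply the beams for a time $t$. Write Eq. (5) as $k^2+\mathbf h\cdot\boldsymbol\sigma$. To leading order, a state-resolved time-of-flight image then gives

$$
P_e(\mathbf k)=\frac{h_x^2+h_y^2}{|\mathbf h|^2}\sin^2(|\mathbf h|t).
$$

On resonance, the oscillation frequency grows as $k$ for Rashba SOC and as $k^2$ at the double-Weyl point.

*Conclusions.*—One static laser suffices to give a two-level atom Rashba SOC, Weyl points of both types, and an unpaired double-Weyl point. The Weyl scheme needs four beams instead of ten, and Eq. (1) admits no smaller number.

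A weak trap is still needed to hold the cloud. The gaps established here are direct gaps, so I do not claim an insulator or an ideal semimetal. I have not estimated $\Omega_0$, and I leave open whether four beams can reach the lowest gap without a repulsive Stark shift.

## Supplementary Materials

### A. Reduction to finite matrices

Let $P$ project onto finitely many plane waves, and let $Q=1-P$. When $Q(H-E)Q$ is invertible, define the Schur complement

$$
F=P(H-E)P-PHQ\,[Q(H-E)Q]^{-1}QHP .
$$

A smooth injective map $\Psi$ takes $\ker F$ onto $\ker(H-E)$. If $F$ is $2\times2$, a twofold degeneracy is therefore a zero of the map $(E,k_x,k_y,\delta)\mapsto F$.

At such a zero, $dF=\Psi^\dagger d(H-E)\Psi$. The node is thus a linear Weyl point exactly when this map has an invertible Jacobian. Since $\partial_EF<0$, the charge of an isolated node is the degree of the traceless part of $F$, evaluated where the trace vanishes.

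Below I rescale $F$ and its variables so that it has a smooth weak-coupling limit. If the limit has a zero with invertible Jacobian, the implicit function theorem gives a unique nearby zero of the exact $F$, again with invertible Jacobian. This controls all higher orders.

### B. Weyl points from four beams

**No Stark shift.** Take $0<u<v$, $0<\theta<\pi/2$, and $D=1+2\delta\in(0,4u^2)$. At $\mathbf k=0$ and $\Omega=0$, the lowest state is $|g\rangle$ at rest. The next four are the $|e\rangle$ states with momenta $(\pm u,\pm v)$.

For this quartet use the basis $|cc\rangle=2\cos ux\cos vy$, $|sc\rangle=2\sin ux\cos vy$, and so on. With $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$, define

$$
|b_\pm\rangle=c|cc\rangle\pm is|ss\rangle,\quad
|o\rangle=c|sc\rangle+is|cs\rangle,\quad
|o'\rangle=c|cs\rangle+is|sc\rangle .
$$

Projected onto the quartet, multiplication by $M$ acts as follows:

| $g$ wave function | Image |
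|---|---|
| $1$ | $2\Omega\,b_+$ |
| $\sqrt2\cos2ux$ or $\sqrt2\cos2vy$ | $\sqrt2\,\Omega\,b_-$ |
| $\sqrt2\sin2ux$ | $\sqrt2\,\Omega\,o$ |
| $\sqrt2\sin2vy$ | $\sqrt2\,\Omega\,o'$ |

The only other intermediate states, with momenta $(\pm2u,\pm2v)$, give a common shift. Apart from this shift, the second-order Hamiltonian divided by $2\Omega^2$ is

$$
d_0|b_+\rangle\langle b_+|-(d_u+d_v)|b_-\rangle\langle b_-|-d_u|o\rangle\langle o|-d_v|o'\rangle\langle o'|,
$$

where $d_0=2/D$, $d_u=1/(4u^2-D)$ and $d_v=1/(4v^2-D)$.

We have $\langle o|o'\rangle=0$ and $\langle b_+|b_-\rangle=\cos\theta$. The even block therefore has one positive and one negative eigenvalue. Its characteristic polynomial, evaluated at the lower odd level $-d_u$, is

$$
d_u(d_0-d_v)-d_0(d_u+d_v)\sin^2\theta
=d_0(d_u+d_v)\left[\frac{8v^2-3D}{8-4D}-\sin^2\theta\right].
$$

For $(u,v)=(3/5,4/5)$ and $\theta=\pi/4$, this has a simple zero at $D=28/25<4u^2$. The lowest two levels of the quartet thus cross transversally at $\delta=3/50$.

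For the in-plane dispersion, put $|b_\perp\rangle=s|cc\rangle+ic|ss\rangle$. Direct differentiation gives $p_x|o\rangle=-iu|b_-\rangle$ and $p_y|o\rangle=v|b_\perp\rangle$.

In the orthonormal basis $(b_-,b_\perp)$, the even block is real and its off-diagonal element is $d_0\sin\theta\cos\theta\neq0$. Its lower eigenvector $w$ therefore has real nonzero components $w_1,w_2$, and

$$
\langle w|2\mathbf k\cdot\mathbf p|o\rangle=-2iuw_1k_x+2vw_2k_y .
$$

Together with the transversal crossing, this makes the Jacobian invertible. Rescale $\mathbf k$ and $E-1-\delta$ by $\Omega^2$, eliminate the other two levels, and apply Sec. A. Inversion symmetry and uniqueness keep the node at $\mathbf k=0$.

**Nonzero Stark shift.** Exchanging $g$ and $e$ if necessary, assume $\nu_e\neq0$. Consider the two $|e\rangle$ states with momenta $(\kappa_x,\kappa_y\pm v)$. Their kinetic energies differ by $4v\kappa_y$. For $\kappa_y=O(\Omega^2)$, their leading coupling is

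$$
\Omega^2\sum_\pm e^{\pm i\theta}\left[\nu_e-\frac1{D'\pm2u\kappa_x}\right],\qquad D'=u^2-v^2-2\delta .
$$

It vanishes at $\kappa_x=0$, $D'=1/\nu_e$, where its differential is

$$
\Omega^2\nu_e^2\,(2\cos\theta\,dD'+4iu\sin\theta\,d\kappa_x).
$$

Section A gives a Weyl point, provided that no other plane wave is degenerate with the pair.

The pair are the lowest $|e\rangle$ states at this quasimomentum. The $|g\rangle$ states lie above them by

$$
1/\nu_e+4n(n+1)u^2+4l^2v^2,\qquad n,l\in\mathbb Z .
$$

For $\nu_e>0$ all these energies are positive, so the node is in the lowest gap. For $\nu_e<0$ they are all nonzero except at a discrete set of $u\in(0,1)$.

### C. The zone center

Write Eq. (4) as $M=\Omega\mu$. Its Fourier amplitudes are $\mu_{\pm\mathbf q_j}=\omega^je^{\pm i\varphi}$, and $|\mu|\le4$. The momenta of both spin states lie in $\mathbf k+\Lambda$, where $\Lambda$ is the triangular lattice generated by the $\mathbf q_j$.

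Put $s_j=2\mathbf k\cdot\mathbf q_j=k_+\omega^j+k_-\omega^{-j}$. The Brillouin zone is the hexagon $|s_j|\le1$, in which $k^2\le1/3$.

Two symmetries will be used.

- Let $R$ be the rotation taking $\mathbf q_j$ to $\mathbf q_{j+1}$. Combined with $|e\rangle\to\omega|e\rangle$, it leaves $H$ invariant.
- If $\nu_g=\nu_e$, then $\Theta=\sigma_x\times$ complex conjugation maps $H(\mathbf k,\delta)$ to $H(-\mathbf k,-\delta)$. Hence $C(-\delta)=-C(\delta)$.

**Effective coupling.** Take the Schur complement onto $|e,\mathbf k\rangle$ and $|g,\mathbf k\rangle$, with $\mathbf k$ inside the zone, and write $f=\langle e|F|g\rangle$. Only odd powers of $\Omega$ occur in $f$, beginning with the third. Set $\delta=0$ and $E=k^2$ in the energy denominators.

Let $\{i,l,j\}=\{0,1,2\}$. Absorbing $\pm\mathbf q_i$ and $\pm\mathbf q_l$ while emitting $\mp\mathbf q_j$ has phase $\omega^je^{\pm3i\varphi}$. Its two time orderings have total weight

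$$
G_j=\frac1{(1+s_i)(1-s_l)}+\frac1{(1+s_l)(1-s_i)}
=\frac{2(1+3k^2-s_j^2)(1-s_j^2)}{\prod_n(1-s_n^2)},
$$

where I used $s_is_l=s_j^2-3k^2$. The sums we need are

$$
\sum_j\omega^js_j=3k_-,\quad \sum_j\omega^js_j^2=3k_+^2,\quad \sum_j\omega^js_j^4=3k_-^4+12k^2k_+^2 .
$$

The three-photon amplitude is therefore

$$
f_3=2\Omega^3\cos3\varphi\sum_j\omega^jG_j
=12\Omega^3\cos3\varphi\,\frac{k_-^4-(2-k^2)k_+^2}{\prod_n(1-s_n^2)} .\tag{S1}
$$

For $\varphi<\pi/6$, it vanishes inside the zone only at $\mathbf k=0$.

The Fourier coefficient of $|\mu|^2$ at $\pm\mathbf q_j$ is $-e^{\mp2i\varphi}$. Paths with one Rabi vertex and one Stark vertex thus add

$$
2\Omega^3\sum_j\omega^j\,\frac{(\nu_g+\nu_e)\cos3\varphi+i(\nu_g-\nu_e)s_j\sin3\varphi}{1-s_j^2}.
$$

At $\mathbf k=0$, the diagonal shifts are $6(\nu_{e,g}-1)\Omega^2$. Expanding in $k$ gives Eq. (5).

The rotation symmetry makes $F$ exactly diagonal at $\mathbf k=0$. When $\alpha\ne0$, Sec. A therefore gives an exact Weyl point there. At $\varphi=\pi/6$, a translation makes $M$ odd in $\mathbf r$. Inversion combined with $\sigma_z$ then makes $f$ odd in $\mathbf k$, so $\beta=0$.

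**The double node.** From here on, $\nu_g=\nu_e=0$ and $\varphi<\pi/6$. Near $(\mathbf k,\delta,E,\Omega)=0$, setting both diagonal entries of $F$ to zero determines analytic functions $\delta(\mathbf k,\Omega)$ and $E(\mathbf k,\Omega)$. Substitute them into $f$.

By $\Theta$, the function $\delta$ is odd in $\mathbf k$ and $f$ is even. The rotation gives $f(R\mathbf k)=\omega f(\mathbf k)$. Hence

$$
f=\Omega^3\left[\big(-24\cos3\varphi+O(\Omega^2)\big)k_+^2+O(k^4)\right].\tag{S2}
$$

The origin is thus the only node in a neighborhood whose size is independent of $\Omega$. Since $h_x-ih_y=f$, its charge is $-2$.

**Proof of (c).** At $\mathbf k=\delta=0$, the states $|g\rangle$ and $\mu(\mathbf r)|e\rangle$ both have rotation eigenvalue $1$. Diagonalizing $H$ in their span gives the variational energy

$$
E_v=\tfrac12-\sqrt{\tfrac14+6\Omega^2}.
$$

The symmetry $\Theta$ maps this sector onto the sector with eigenvalue $\omega$, so there is a degenerate pair at or below $E_v$. By the min-max principle, the third level is at least $1-4\Omega$. This exceeds $E_v$ for $\Omega<2/5$.

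The doublet is therefore isolated and depends analytically on $\Omega$. The symmetries restrict its leading splitting terms to $\delta\sigma_z$ and $k_+^2\sigma_++\mathrm{H.c.}$ Their coefficients are analytic in $\Omega$ and nonzero for small $\Omega>0$, so they vanish only at isolated values.

**Five beams.** Keep five of the six beams, in angular order, with amplitudes $\Omega c_0,\dots,\Omega c_4$. Three processes remain, one for each $j$, and the leading coupling is $\Omega^3\sum_j\gamma_jG_j$. The coefficients $\gamma_j$ are $c_0c_1^*c_2$, $c_1c_2^*c_3$ and $c_2c_3^*c_4$, which can take any nonzero values.

Fix a small $\mathbf k_0\ne0$ and choose $\gamma_j=\omega^j/G_j(\mathbf k_0)$. The sum then vanishes at $\mathbf k_0$. By Eq. (S1), its differential there is $-12k_{0+}dk_++O(k_0^3)$, which is invertible. The two diagonal entries fix $E$ and $\delta$. Section A, with $f$ divided by $\Omega^3$, gives a Weyl point in the lowest gap.

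### D. The zone corners

Take $\delta>0$ and define $\tau=1/(2\delta)$ and $\lambda=\Omega^2\tau$. I treat $\lambda\to0$ with $\tau$ in a bounded interval that includes zero. This covers both weak coupling and large detuning at any $\Omega$.

At the corner $\varsigma\mathbf K$, with $\varsigma=\pm1$, the three smallest momenta are $\mathbf p_n=\varsigma(\mathbf q_{n-1}-\mathbf q_{n+1})/3$. Set

$$
\mathbf k=\varsigma\mathbf K+\lambda\boldsymbol\kappa,\qquad E=\tfrac13-\delta-\lambda\xi,\qquad T=\mathbf p^2-\tfrac13+\lambda\xi .
$$

Eliminating $|e\rangle$ exactly leaves the operator $T-\lambda\mu^\dagger(1+\tau T)^{-1}\mu$.

Its Schur complement onto the three momenta is a Neumann series in $\lambda$. The $n$th term is a finite sum over paths of length $O(n)$, and each derivative costs at most a polynomial factor in $n$. The complement is therefore smooth, including at $\tau=0$, and

$$
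F/\lambda=\mathrm{diag}(2\boldsymbol\kappa\cdot\mathbf p_n)+\xi-W+O(\lambda).
$$

The diagonal entries of $W$ have a common value $d>0$. Each off-diagonal entry has two contributions. One passes through the third vertex of the triangle, with weight $1$. The other passes through its mirror image across the side, with weight $1/(1+\tau)$. Thus

$$
W_{n-1,n}=e^{-2i\varsigma\varphi}\left(\bar\omega+\frac{\omega}{1+\tau}\right)=-\Delta\,e^{i\psi},\qquad
\psi=\chi-2\varsigma\varphi,\quad \tan\chi=\frac{\sqrt3\,\tau}{2+\tau},\tag{S3}
$$

with $\Delta>0$ and $0\le\chi<\pi/3$.

The vectors $|l\rangle$ with components $\omega^{ln}/\sqrt3$ have energies $-d+2\Delta\cos(\psi+2\pi l/3)$. The lowest two, $l=\pm1$, cross at $\psi=0$. For $\varsigma=1$, the traceless part of their block is, to first order,

$$
\frac{\kappa_y\sigma_x-\kappa_x\sigma_y}{\sqrt3}-\sqrt3\,\Delta\,\psi\,\sigma_z .\tag{S4}
$$

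Eliminate $l=0$ and solve for $(\boldsymbol\kappa,\xi,\varphi)$ at given $(\tau,\lambda)$. By Eq. (S4) the Jacobian is invertible, so the solution is locally unique. Rotation symmetry forces $\boldsymbol\kappa=0$. Write the solution for $\varphi$ as $\Phi(\tau,\lambda)$. The other corner has $\varphi=-\Phi$.

We know that $\Phi(\tau,0)=\chi/2$. At $\tau=\varphi=0$, the operator is real in the plane-wave basis because $|\mu|^2$ is even. The levels $l=\pm1$ are then exactly degenerate, so $\Phi(0,\lambda)=0$. Smoothness gives

$$
\Phi=\frac\chi2+O(\lambda\tau),\qquad
\frac{d}{d\tau}\Phi(\tau,\Omega^2\tau)=\frac{\chi'(\tau)}2+O(\lambda)>0 .
$$

For $\varphi=0$, there is consequently no node with $\tau>0$ in this regime. For $\varphi>0$, there is exactly one, at $\mathbf K$, and the crossing in $\delta$ is transversal. Since $\psi$ decreases with $\delta$, Eq. (S4) gives charge $+1$. The symmetry $\Theta$ supplies the second node, with the same charge.

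At small $\Omega$, the condition $\chi=2\varphi$ gives Eq. (7). At any fixed $\Omega$ and small $\varphi$, the solution has $\tau\simeq4\varphi/\sqrt3$, so $\lambda$ is again small. This proves the second part of (b).

### E. Absence of other touchings

By $\Theta$, assume $\delta\ge0$. Take $\mathbf k$ in the closed zone and define $\epsilon_{\mathbf G}=|\mathbf k+\mathbf G|^2-k^2\ge0$ for $\mathbf G\in\Lambda$.

Label $\mathbf G=0$ as site $0$, and let $\epsilon_1\le\epsilon_2\le1$ be the next two values. Sites $0,1,2$ form an elementary triangle, and every other site has $\epsilon\ge1/2$. Denote the other common neighbor of sites $0$ and $1$ by $2'$.

Write the ground energy as $E=k^2-\delta-X$, and put $Y=X+2\delta$. In the basis $(e,g)$,

$$
H-E=\begin{pmatrix}\epsilon+Y&\Omega\mu\\ \Omega\mu^\dagger&\epsilon+X\end{pmatrix}\ge0 .
$$

Positivity of its $2\times2$ minors gives $X>0$ and

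$$
\Omega^2\le Y(\epsilon_1+X).\tag{S5}
$$

Eliminating $|e\rangle$ shows that $XY/\Omega^2$ is the largest eigenvalue of

$$
B=a^{1/2}\mu^\dagger b\,\mu\,a^{1/2},\qquad a=\frac X{\epsilon+X},\quad b=\frac Y{\epsilon+Y},
$$

with the same multiplicity as the ground level. In particular, $XY\le16\Omega^2$.

Consider a sequence of points with a degenerate ground level. Assume that $\Omega$ is bounded and that either $\Omega\to0$ or $\delta\to\infty$. Then $X\to0$. After passing to a subsequence, $\mathbf k$ converges and one of two cases holds.

**Case 1: $Y/\epsilon_2\to0$.** Then $Y\to0$, and $\Omega\to0$ by Eq. (S5). Take the Schur complement onto the two spin states at site $0$. Degeneracy requires $f=0$.

On the remaining sites, write $H-E=A+V$ with $A$ diagonal. Each site has six neighbors, so

$$
\|A^{-1/2}VA^{-1/2}\|\le6\zeta,\qquad
\zeta^2=\frac{\Omega^2}{(\epsilon_1+X)\epsilon_2}\le\frac Y{\epsilon_2}\to0 .
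$$

The Neumann series for $f$ converges and contains only odd powers of $V$. The norms of its two end vectors have product at most $6\Omega^2/\sqrt{Y(\epsilon_1+X)}\le6\Omega$. Hence

$$
f=\Omega^3S+O(\Omega\zeta^3),\qquad
S=\sum_{\mathbf G,\mathbf G'}\frac{\omega^je^{\pm3i\varphi}}{(\epsilon_{\mathbf G}+Y)(\epsilon_{\mathbf G'}+X)} .
$$

The sum runs over ordered adjacent pairs among the six neighbors of site $0$. Here $\mathbf G-\mathbf G'$ is parallel to $\mathbf q_j$, and the upper sign applies when $\mathbf G\in\{\mathbf q_0,\mathbf q_1,\mathbf q_2\}$. The condition $f=0$ therefore requires $(\epsilon_1+X)\epsilon_2S\to0$.

Suppose $\epsilon_1\to0$. Only the four terms containing site $1$ survive in this product. Up to a phase and an error $o(1)$, they give

$$
\left(1+\omega^{\pm1}\frac{\epsilon_2}{\epsilon_{2'}}\right)
\left(e^{\pm3i\varphi}+e^{\mp3i\varphi}\frac{\epsilon_1+X}{\epsilon_1+Y}\right).
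$$

The two factors have moduli at least $\sqrt3/2$ and $\cos3\varphi>0$, which is a contradiction.

Thus $\mathbf k$ tends to an interior point, and Eq. (S1) forces this point to be zero. The sequence enters the neighborhood covered by Eq. (S2), where the only node is $(0,0)$.

**Case 2: $Y/\epsilon_2$ is bounded away from zero.** Pass to a further subsequence on which $Y$ tends to $Y_\infty\in[0,\infty]$ and the relevant weights $a,b$ converge. Below, $a_n$ and $b_n$ denote their limits, so $a_0=1\ge a_1\ge a_2$ and $b_2>0$.

All other entries of $a$ tend uniformly to zero. Hence $B$ converges in norm to a matrix $B_\infty$ on sites $0,1,2$. Its largest eigenvalue $\rho\ge b_2>0$ must be degenerate.

If $a_1=0$, then $B_\infty$ has rank one. If $a_1>a_2=0$, it is a $2\times2$ matrix with off-diagonal modulus $\sqrt{a_1}\,|\omega b_2+\bar\omega b_{2'}|>0$. In both situations $\rho$ is simple. Therefore $a_2>0$, and $\mathbf k$ tends to a zone corner.

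Degeneracy of a $3\times3$ matrix now means $B_\infty=\rho-\mathbf v\mathbf v^\dagger$. The cyclic product of its nonzero off-diagonal entries must thus be negative.

These entries have the phases in Eq. (S3), with $\tau=1/Y_\infty$. If $Y_\infty=0$, only the path through the third vertex survives, and the same formula for the phase holds with $\chi=\pi/3$. The sign condition is $e^{3i\psi}=1$. Since $-\pi/3<\psi<2\pi/3$, it forces $\psi=0$, and this excludes $Y_\infty=0$.

For $Y_\infty>0$, the diagonal entries of $B_\infty$ are $a_nd$ and the off-diagonal moduli are $\sqrt{a_na_{n'}}\,\Delta$. It follows that $|v_n|^2=a_n\Delta$ and $\rho=a_n(d+\Delta)$ for each $n$. Hence $a_0=a_1=a_2=1$.

This implies $\epsilon_1,\epsilon_2=o(X)$ and $X/\lambda\to d+\Delta$. In the variables of Sec. D, we have $\lambda\to0$, $\boldsymbol\kappa\to0$, $\xi\to d+\Delta$ and $\psi\to0$. The uniqueness proved there applies. For $\varphi>0$ the node is the one already found, and for $\varphi=0$ there is none.

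**Proof of (a) and the first part of (b).** If additional nodes existed at arbitrarily small $\Omega$, they would form a sequence excluded above. The list in (a) is therefore complete. The Chern numbers follow from the charges and from $C(-\delta)=-C(\delta)$.

Finally, let $\varphi=0$ and fix any $\Omega_1$. Applying the argument with $\delta\to\infty$ gives a $\delta_1$ such that the lowest band is nondegenerate for all $0<\Omega\le\Omega_1$ and $|\delta|\ge\delta_1$. Its Chern number is constant on each of these two connected regions. It therefore equals its weak-coupling value, $-\mathrm{sgn}\,\delta$.
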